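\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\title{Duality of entropy numbers for operators with values in $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\renewcommand{\thetrma}{\Alph{trma}}
\renewcommand{\proofname}{\bf Proof}
\begin{document}
\maketitle

\section{Introduction}

Vasil'eva \cite{vas1,vas2} found the orders of entropy numbers of weighted Sobolev embeddings and of two-weighted summation operators on trees with values in $L_q$ or $l_q$, $q<\infty$. For summation operators with values in $l_\infty$, Lifshits and Linde \cite{lif,ll1,ll2} estimated the adjoint operator, and a duality theorem carries their bounds back. Here we study for which target spaces such a transfer is possible for \emph{all} operators.

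\begin{Def}
Let $T:X\to Y$ be a bounded linear operator between Banach spaces. The entropy number $e_n(T)$, $n\in\N$, is the infimum of those $\varepsilon>0$ for which $T(B_X)$ is covered by $2^{n-1}$ balls of radius $\varepsilon$ in $Y$.
\end{Def}

The duality problem goes back to Pietsch \cite{pie}. Its weak form asks whether the sequences $(e_n(T))$ and $(e_n(T^*))$ always belong to the same spaces $l_p$. Its strong form asks for constants $a$, $b$ such that
\begin{equation}\label{dual}
e_{bn}(T^*)\le a\,e_n(T),\qquad e_{bn}(T)\le a\,e_n(T^*),\qquad n\in\N.
\end{equation}

K\"onig and Milman \cite{km} proved (\ref{dual}) for $n\ge{\rm rank}\,T$. The weak form was proved by Tomczak-Jaegermann \cite{tj} when one of the spaces is a Hilbert space, and by Bourgain, Pajor, Szarek and Tomczak-Jaegermann \cite{bpst} when one of them is uniformly convex. Artstein, Milman and Szarek \cite{ams} obtained (\ref{dual}) in the Hilbert case. Together with Tomczak-Jaegermann \cite{amst} they extended it to the case when one of the spaces is $K$-convex, that is, does not contain $l_1^m$ uniformly. For arbitrary spaces, (\ref{dual}) holds up to factors that are logarithmic in the dimension \cite{emil}. A recent preprint \cite{oai} shows that (\ref{dual}) is false in general, already for $Y=l_\infty^m$.

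Thus (\ref{dual}) is true for $Y=L_q$ with $1<q<\infty$ and false for $q=\infty$. The space $L_1$ is not $K$-convex, and we know of no earlier proof of either form of duality for it. This restriction matters in applications: in the recent paper of Malykhin and Temlyakov \cite{mt}, duality is used for $1<q<\infty$, and the metric of $L_1$ needs a separate argument.

We solve the weak form of the problem for $L_1$ and come very close to the strong form. For every operator $T$ from an arbitrary Banach space into $L_1$ we prove the following.
\begin{itemize}
\item The sequences $(e_n(T))$ and $(e_n(T^*))$ have equivalent quasinorms in every Lorentz space $l_{p,s}$, $p<\infty$. If one of them has order $n^{-\alpha}(\log n)^\beta$, $\alpha>0$, then so does the other.
\item With no assumption on the decay, (\ref{dual}) holds with an absolute constant $b$ and with $a=C\cdot4^{\log^*n}$. Here $\log^*n$ is the number of times the logarithm must be applied to $n$ to give a number at most $1$.
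\end{itemize}
The same is true for operators defined on $C(Q)$ or $L_\infty$, and for operators into $L_1(\mu;Z)$ with uniformly convex $Z$. The estimates of $e_n(T)$ in terms of $T^*$ hold for operators into any Banach lattice of finite cotype. We do not know whether the factor $4^{\log^*n}$ can be removed, so (\ref{dual}) itself remains open for $L_1$.

The proofs in \cite{bpst,amst} rest on uniform convexity or on Maurey's approximation of a mean by a random sample \cite{mau}. In $L_\infty$ this approximation fails, but the error of a sample of size $m$ is large at any given point only with probability $e^{-cm}$. Exponentially many independent errors can therefore be pasted into one bounded function. One net then serves all of them, and the cost of correcting one error is exponentially small. Iteration produces a tower of exponents. The division of the cost among independent copies is the direct sum argument of information complexity \cite{bjks}, and the passage from one scale to all scales follows \cite{ams,amst}.

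The general theorems are stated and proved in \S2. In \S3 we derive the assertions listed above. Embeddings of Sobolev classes are considered in \S4, and summation operators on trees in \S5.

\section{General estimates for entropy numbers of an operator and its adjoint}

All spaces are real; a complex space can be regarded as a real one. We write $\log=\log_2$ and $q'=q/(q-1)$. Given $L,n\in\N$, we put
\begin{equation}\label{tower}
t_0=L,\qquad t_{j+1}=2^{t_j},\qquad J=\min\{j\ge1:\ t_j\ge n\}.
\end{equation}

\begin{Trm}\label{main}
Let $Z$ be a uniformly convex Banach space, for example $Z=\R$, and let $Y$ be a subspace of $L_1(\mu;Z)$. There are $a$ and $L_0$, depending only on $Z$, such that for every bounded operator $T:X\to Y$, every $n\in\N$ and every integer $L\ge L_0$
\begin{align}
e_{L^4n}(T^*)&\le a\max_{0\le j\le J}4^j\,e_{t_jn}(T),\label{m1}\\
e_{L^4n}(T)&\le a\max_{0\le j\le J}4^j\,e_{t_jn}(T^*).\label{m2}
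\end{align}
\end{Trm}

\begin{Trm}\label{latt}
Let $Y$ be a Banach lattice of finite cotype. Then {\rm(\ref{m2})} holds for every bounded operator $T:X\to Y$, with $a$ and $L_0$ depending only on $Y$.
\end{Trm}

We shall use the following known results.

\begin{trma}\label{renorm}
{\rm1.} {\rm\cite{pis}, \cite[\S1.e]{lt}.} A uniformly convex space $Z$ has an equivalent norm for which there are $q\in[2,\infty)$ and $c\ge1$ with the following property: for every subspace $Z_0\subset Z$,
\begin{equation}\label{smooth}
|y+z|+|y-z|\le2|y|+2c\,|z|^{q'}|y|^{1-q'},\qquad y,z\in Z_0^*,\quad y\ne0,
\end{equation}
where $|\cdot|$ is the norm of $Z_0^*$.

{\rm2.} {\rm\cite[\S\S1.a, 1.d, 1.f]{lt}.} A Banach lattice of finite cotype is order continuous. For some $q\in[2,\infty)$ it has an equivalent lattice norm which is $q$-concave with constant $1$. For this norm,
\begin{equation}\label{conc}
\|y\|^q+\|z\|^q\le\|y+z\|^q,\qquad y,z\ge0.
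\end{equation}
\end{trma}

All random variables below take finitely many values, and the probability space is enlarged when necessary. By $I(\xi;u)$ we denote the mutual information, measured in bits.

\begin{trma}\label{info}
{\rm\cite{ct}.}
\begin{enumerate}
\item $I(\xi;(W,u))=I(\xi;W)+I(\xi;u\,|\,W)$. If $u$ takes at most $2^h$ values, then $I(\xi;u)\le h$. For a fixed law of $\xi$, the quantity $I(\xi;u)$ is a convex function of the conditional law of $u$ given $\xi$.
\item If the $\xi_i$ are independent, then $\sum_iI(\xi_i;u)\le I((\xi_i)_i;u)$. If the $u^i$ are conditionally independent given $\xi$, then $I(\xi;(u^i)_i)\le\sum_iI(\xi;u^i)$.
\item {\rm(Pinsker's inequality.)} If $u$ takes values in the unit ball of a normed space, then $\E\|\E(u|\xi)-\E u\|\le\sqrt{2I(\xi;u)}$.
\item {\rm(Fano's inequality.)} Let $\xi$ be uniformly distributed on a set $S$, and let some function of $W$ equal $\xi$ with probability at least $3/4$. Then $\log{\rm card}\,S\le2I(\xi;W)+2$.
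\end{enumerate}
\end{trma}

The first lemma is of a known type (cf.\ \cite{pin}). We include its short proof.

\begin{Lem}\label{azuma}
Let {\rm(\ref{smooth})} hold. There is $c_0=c_0(c,q)$ with the following property. If $0<\eta\le1$, $m\ge c_0\eta^{-q}$, and $\Delta_1,\dots,\Delta_m$ are martingale differences in $Z_0^*$ with $|\Delta_i|\le2$, then
$$
\P\big(|\Delta_1+\dots+\Delta_m|>\eta m\big)\le2\exp(-\eta^2m/128).
$$
\end{Lem}

\begin{proof}
Put $\Sigma_i=\Delta_1+\dots+\Delta_i$, $\Sigma_0=0$ and $A=(32c/\eta)^{q-1}$. Choose $c_0$ so that $A+2\le\eta m/4$. Let $g_i$ be a norming functional of $\Sigma_{i-1}$ if $|\Sigma_{i-1}|>A$, and let $g_i=0$ otherwise. In the first case $|\Sigma_{i-1}-\Delta_i|\ge|\Sigma_{i-1}|-g_i(\Delta_i)$, and (\ref{smooth}) gives
$$
|\Sigma_i|\le|\Sigma_{i-1}|+g_i(\Delta_i)+8cA^{1-q'}=|\Sigma_{i-1}|+g_i(\Delta_i)+\eta/4 .
$$
Put $N_k=\sum_{i\le k}g_i(\Delta_i)$. Starting from the last index $k$ with $|\Sigma_k|\le A$, we obtain
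$$
|\Sigma_m|\le A+2+\eta m/4+2\max_k|N_k|\le\eta m/2+2\max_k|N_k| .
$$
The real martingale $(N_k)$ has increments bounded by $2$. The maximal form of Azuma's inequality now gives the assertion.
\end{proof}

Until the proof of Theorems \ref{main} and \ref{latt}, the space $Y$ is finite-dimensional and $K\subset Y$ is a compact convex set with $K=-K$. We put
$$
\|\phi\|_K=\max_{f\in K}\la f,\phi\ra,\qquad K^\circ=\{\phi\in Y^*:\ \|\phi\|_K\le1\}.
$$
A set is called $\varepsilon$-separated if its distinct points are at distance greater than $\varepsilon$. We introduce two quantities.
\begin{itemize}
\item $H(K,\varepsilon)$ is the logarithm of the maximal cardinality of an $\varepsilon$-separated subset of $K$, in the norm of $Y$.
\item $H^*(K,\varepsilon)$ is the logarithm of the maximal cardinality of an $\varepsilon$-separated subset of $B_{Y^*}$, in the seminorm $\|\cdot\|_K$.
\end{itemize}
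A maximal $\varepsilon$-separated set is an $\varepsilon$-net.

In Lemmas \ref{paste}, \ref{repr} and Proposition \ref{local} we assume that
\begin{equation}\label{sett}
Y=l_1(\Omega;Z_0),\qquad Y^*=l_\infty(\Omega;Z_0^*),\qquad K\subset B_Y,
\end{equation}
where $\Omega$ is a finite set and $Z_0$ is a finite-dimensional space for which (\ref{smooth}) holds. The norms of $Z_0$ and $Z_0^*$ are denoted by $|\cdot|$. Note that $\|\cdot\|_K\le\|\cdot\|_{Y^*}$.

\begin{Lem}\label{paste}
Let $\varepsilon>0$, $M\in\N$, $h=\min\{H(K,\varepsilon),H^*(K,\varepsilon)\}$. Let $f\in K$ and $\psi\in B_{Y^*}$ be functions of a random variable $\xi$, and let $\P(\psi(\omega)\ne0)\le p$ for all $\omega\in\Omega$. Then there is a random element $u\in B_{Y^*}$ such that
$$
I(\xi;u)\le h/M,\qquad \E\la f,u\ra\ge\E\la f,\psi\ra-2\varepsilon-2(M-1)p .
$$
\end{Lem}

\begin{proof}
Take independent copies $(\xi_i,f_i,\psi_i)$, $1\le i\le M$, and put $g=M^{-1}\sum_if_i\in K$. Let $\Psi(\omega)$ be the first nonzero term of the sequence $\psi_1(\omega),\dots,\psi_M(\omega)$, and let $\Psi(\omega)=0$ if there is no such term. Then $\Psi\in B_{Y^*}$.

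We have $\Psi(\omega)=\psi_i(\omega)$ unless $\psi_k(\omega)\ne0$ for some $k\ne i$. The latter event is independent of $\xi_i$ and has probability at most $(M-1)p$. Since $\|f_i\|\le1$, it follows that
$$
\E\la g,\Psi\ra\ge\E\la f,\psi\ra-2(M-1)p .
$$

There is a function $U\in B_{Y^*}$ of $(\xi_1,\dots,\xi_M)$ which takes at most $2^h$ values and satisfies $\la g,U\ra\ge\la g,\Psi\ra-2\varepsilon$. Indeed, if $h=H^*(K,\varepsilon)$, we take for $U$ the point of an $\varepsilon$-net of $B_{Y^*}$ nearest to $\Psi$. If $h=H(K,\varepsilon)$, we take a norming functional of the point of an $\varepsilon$-net of $K$ nearest to $g$; then $\la g,U\ra\ge\|g\|-2\varepsilon$.

By Theorem \ref{info}, $\sum_iI(\xi_i;U)\le h$. Let the joint law of $(\xi,u)$ be the average of the laws of $(\xi_i,U)$. Then $I(\xi;u)\le h/M$ by convexity, and $\E\la f,u\ra=\E\la g,U\ra$.
\end{proof}

\begin{Lem}\label{repr}
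Let $\varepsilon$, $M$, $h$, $\xi$, $\psi$, $p$ be as in Lemma {\rm\ref{paste}}. Then there is a random element $u\in B_{Y^*}$ such that
$$
I(\xi;u)\le h/M,\qquad \E\|\psi-\E(u|\xi)\|_K\le3\varepsilon+2(M-1)p .
$$
\end{Lem}

\begin{proof}
Let ${\cal U}$ be the set of all functions $\E(u|\xi)$ with $u\in B_{Y^*}$ and $I(\xi;u)\le h/M$. By assertion 1 of Theorem \ref{info}, this set is convex. Let $\theta$ be the distance from $\psi$ to ${\cal U}$ in the seminorm $\E\|\cdot\|_K$. The linear functionals dominated by this seminorm are of the form $\E\la f,\cdot\ra$ with $f=f(\xi)\in K$. By the Hahn--Banach theorem, one of them satisfies $\E\la f,\psi-v\ra\ge\theta$ for all $v\in{\cal U}$. Lemma \ref{paste} now gives $\theta\le2\varepsilon+2(M-1)p$.
\end{proof}

Fix $0<\delta\le1/8$ and put
$$
\eta_j=2^{-8}4^{-j}\delta,\qquad m_j=t_j^2,\qquad M_0=1,\qquad M_j=t_j^5\ \ (j\ge1),\qquad R_j=M_j/\eta_j .
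$$
There is $L_0=L_0(c,q,\delta)$ such that for $L\ge L_0$
\begin{equation}\label{large}
t_j\ge\max\{c_0,2^{11}\}\,\eta_j^{-q},\qquad j\ge0 .
\end{equation}
Indeed, it suffices to have this for $j=0$ and to have $2^t\ge4^qt$ for $t\ge L_0$. From (\ref{large}) we get $R_{j+1}\le2^{6t_j}$ and $\eta_j^2m_j/128\ge16t_j$. Hence, by Lemma \ref{azuma}, martingale differences in $Z_0^*$ with $|\Delta_i|\le2$ satisfy
\begin{equation}\label{tail}
\P\Big(\Big|\frac1{m_j}\sum_{i=1}^{m_j}\Delta_i\Big|>\eta_j\Big)\le R_{j+1}^{-2}.
\end{equation}

\begin{Sta}\label{local}
Let {\rm(\ref{sett})} and {\rm(\ref{large})} hold, and let $h_j=\min\{H(K,\eta_j),H^*(K,\eta_j)\}$. If $J\ge1$ and $h_J\le t_J^3$, then
\begin{equation}\label{locest}
\max\{H(K,\delta),H^*(K,\delta)\}\le4L^2h_0+2\sum_{j=1}^{J-1}t_j^{-3}h_j .
\end{equation}
\end{Sta}

\begin{proof}
{\bf Step 1. Reduction.} If $h_0=0$, then $K\subset\frac{\eta_0}2B_Y$ and the left-hand side of (\ref{locest}) vanishes. So we assume that $h_0\ge1$. Put
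$$
\Lambda=\sum_{j=0}^{J-1}\frac{m_jh_j}{M_j}=L^2h_0+\sum_{j=1}^{J-1}t_j^{-3}h_j .
$$
Let $S$ be a $\delta$-separated subset of $K$ or of $B_{Y^*}$, and let $\zeta$ be uniformly distributed on $S$. It suffices to construct a random variable $W$ with $I(\zeta;W)\le\Lambda$ and a function of $W$ whose mean distance from $\zeta$ is at most $\delta/8$. Indeed, this distance is then at most $\delta/2$ with probability at least $3/4$, and in that case it determines $\zeta$. Fano's inequality gives $\log{\rm card}\,S\le2\Lambda+2$, which implies (\ref{locest}).

We also note that, by (\ref{large}),
\begin{equation}\label{last}
\sqrt{2h_J/M_J}\le\sqrt2/t_J\le\eta_J .
\end{equation}

{\bf Step 2. The estimate of $H^*(K,\delta)$.} Let $\zeta=\phi\in B_{Y^*}$. We construct random variables $\xi_j$ and functions $\psi_j=\psi_j(\xi_j)\in B_{Y^*}$, $0\le j\le J$, such that
\begin{equation}\label{rare}
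\P(\psi_j(\omega)\ne0)\le1/R_j,\qquad\omega\in\Omega,\quad j\ge1 .
\end{equation}
Put $\xi_0=\psi_0=\phi$. Suppose that $\xi_j$ and $\psi_j$ have been defined. We apply Lemma \ref{repr} with $\varepsilon=\eta_j$ and $M=M_j$; for $j=0$ we take $p=1$. This gives $u_j\in B_{Y^*}$ such that, with $v_j=\E(u_j|\xi_j)$,
\begin{equation}\label{rep}
I(\xi_j;u_j)\le h_j/M_j,\qquad\E\|\psi_j-v_j\|_K\le5\eta_j .
\end{equation}

If $j<J$, let $W_j=(u_j^1,\dots,u_j^{m_j})$ consist of copies of $u_j$ that are conditionally independent given $\xi_j$, and let $\hat u_j$ be their arithmetic mean. Put $\xi_{j+1}=(\xi_j,W_j)$ and
$$
\psi_{j+1}(\omega)=\begin{cases}\frac12\big(v_j(\omega)-\hat u_j(\omega)\big)&\text{if }|v_j(\omega)-\hat u_j(\omega)|>\eta_j,\\ 0&\text{otherwise.}\end{cases}
$$
Then $\psi_{j+1}\in B_{Y^*}$. Applying (\ref{tail}) conditionally on $\xi_j$, we get (\ref{rare}) for $j+1$. Moreover, (\ref{rep}) yields
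$$
\E\|\psi_j-\hat u_j-2\psi_{j+1}\|_K\le6\eta_j,\qquad j<J .
$$
At the last level, (\ref{rep}), (\ref{last}) and Pinsker's inequality give $\E\|\psi_J-\E u_J\|_K\le6\eta_J$. Hence
$$
\E\Big\|\phi-\sum_{j<J}2^j\hat u_j-2^J\E u_J\Big\|_K\le6\sum_{j\ge0}2^j\eta_j=12\eta_0\le\delta/8 .
$$
The approximating element is a function of $W=(W_0,\dots,W_{J-1})$. By Theorem \ref{info},
$$
I(\phi;W)=\sum_{j<J}I(\phi;W_j\,|\,W_0,\dots,W_{j-1})\le\sum_{j<J}I(\xi_j;W_j)\le\Lambda .
$$

{\bf Step 3. One refinement in the estimate of $H(K,\delta)$.} Now let $\zeta=x\in K$. For a random variable $W$ we put
$$
\bar x=\E(x|W),\qquad \alpha_W(\omega)=\E\big(|x(\omega)|\,\big|\,W\big),
$$
$$
\sigma_0(W)=\E\|x-\bar x\|,\qquad\sigma_j(W)=\E\sum_{\omega\in\Omega}|x(\omega)|\,\chi_{\{|x(\omega)|>R_j\alpha_W(\omega)\}}\quad(j\ge1).
$$
We claim that for every $W$ and every $j$ there is $u\in B_{Y^*}$ with
\begin{equation}\label{refine}
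I(x;u\,|\,W)\le h_j/M_j,\qquad\E\la x-\bar x,u\ra\ge\sigma_j(W)-8\eta_j .
\end{equation}

For $j=0$ let $\psi$ be a norming functional of $x-\bar x$. For $j\ge1$ let $\psi(\omega)$ be a norming functional of $x(\omega)$ if $|x(\omega)|>R_j\alpha_W(\omega)$, and let $\psi(\omega)=0$ otherwise. By Markov's inequality, $\P(\psi(\omega)\ne0\,|\,W)\le1/R_j$ for $j\ge1$. Hence in both cases
$$
\E\la x-\bar x,\psi\ra\ge\sigma_j(W)-1/R_j .
$$
For each value of $W$ we apply Lemma \ref{paste} to the conditional law of $\xi=x$, with $f=(x-\bar x)/2\in K$, $\varepsilon=\eta_j$ and $M=M_j$. The total loss is at most $1/R_j+4\eta_j+4(M_j-1)/R_j\le8\eta_j$. This proves (\ref{refine}).

{\bf Step 4. Descent from $j=J$ to $j=0$.} Put $s_J=10\eta_J$ and $s_j=2s_{j+1}+10\eta_j$. We construct random variables $V_j$ with $\sigma_j(V_j)\le s_j$.

Let $V_J$ be constant. For the corresponding $u$ from (\ref{refine}), Pinsker's inequality and (\ref{last}) give
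$$
\E\la x-\E x,u\ra\le\E\|\E(x|u)-\E x\|\le\eta_J .
$$
Therefore $\sigma_J(V_J)\le9\eta_J\le s_J$.

Suppose that $V_{j+1}$ has been constructed, and put $W^0=V_{j+1}$. As long as $\sigma_j(W^{i-1})>s_j$, we take $u^i$ from (\ref{refine}) with $W=W^{i-1}$ and put $W^i=(W^{i-1},u^i)$. We show that this process stops after fewer than $m_j$ steps.

Assume that $m_j$ steps have been made, and put
$$
\Delta_i=u^i-\E(u^i|W^{i-1}),\qquad\Sigma=\frac1{m_j}\sum_{i=1}^{m_j}\Delta_i .
$$
Since $\E\la x,\Delta_i\ra=\E\la x-\E(x|W^{i-1}),u^i\ra$, we obtain from (\ref{refine}) that
\begin{equation}\label{low}
\E\la x,\Sigma\ra>2s_{j+1}+2\eta_j .
\end{equation}
On the other hand, $|\Sigma(\omega)|\le2$ for all $\omega$. We split the points $\omega$ into three groups.
\begin{itemize}
\item The points with $|x(\omega)|>R_{j+1}\alpha_{W^0}(\omega)$ contribute at most $2s_{j+1}$ to $\E\la x,\Sigma\ra$.
\item The remaining points with $|\Sigma(\omega)|\le\eta_j$ contribute at most $\eta_j$.
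\item By (\ref{tail}), applied conditionally on $W^0$, all other points contribute at most
$$
2R_{j+1}\cdot R_{j+1}^{-2}\cdot\E\sum_\omega\alpha_{W^0}(\omega)\le2/R_{j+1}\le\eta_j .
$$
\end{itemize}
This contradicts (\ref{low}).

We take the last of the variables $W^i$ as $V_j$. Then $\sigma_j(V_j)\le s_j$ and
$$
I(x;V_j)\le I(x;V_{j+1})+m_jh_j/M_j .
$$
Finally, $I(x;V_0)\le\Lambda$ and $\E\|x-\E(x|V_0)\|\le s_0\le20\eta_0\le\delta/8$. By Step 1, the proof is complete.
\end{proof}

The next lemma reduces the lattice case to the case $Y=l_1$.

\begin{Lem}\label{lat}
Let $Y=\R^\Omega$ carry a lattice norm satisfying {\rm(\ref{conc})}, and let $K\subset B_Y$. Put $\delta=16^{-q}/q$ and $h_j=H^*(K,\eta_j)$. If $J\ge1$, $h_J\le t_J^3$ and $L$ is large enough in terms of $q$, then
$$
H(K,1/8)\le5L^2h_0+2\sum_{j=1}^{J-1}t_j^{-3}h_j .
$$
\end{Lem}

\begin{proof}
For $x\in K$ we replace a norming functional of $x$ by the nearest point $\phi$ of an $\eta_0$-net of $B_{Y^*}$, and we put $w=|\phi|$. This splits $K$ into at most $2^{h_0}$ cells. On each cell $w\in B_{Y^*}$ is constant and $\la|x|,w\ra\ge\|x\|-\eta_0$.

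Let $x$, $x'$ lie in one cell, and put $z=|x|+|x'|$, $y=|x-x'|$. Then $0\le y\le z$, $\|z\|\le2$ and
$$
\|z-y\|\ge\la z-y,w\ra\ge\|z\|-2\eta_0-\la y,w\ra .
$$
By (\ref{conc}),
$$
\|y\|^q\le\|z\|^q-\|z-y\|^q\le q\,2^{q-1}\big(2\eta_0+\la y,w\ra\big).
$$
Thus $\|x-x'\|>1/8$ implies $\|wx-wx'\|_{l_1}=\la y,w\ra>2\delta-2\eta_0\ge\delta$.

The set $wK$ lies in the unit ball of $l_1(\Omega)$. Multiplication by $w$ maps the unit ball of $l_\infty(\Omega)$ into $B_{Y^*}$, and so $H^*(wK,\eta_j)\le h_j$. It remains to apply Proposition \ref{local} with $Z_0=\R$ to the set $wK$ for each cell.
\end{proof}

We now remove the restriction $K\subset B_Y$. The following lemma is a version of the iteration scheme from \cite{ams,amst}.

\begin{Lem}\label{scales}
Let $Y$ be any finite-dimensional normed space, let $K_i=(4^{-i-1}K)\cap B_Y$, $i\ge0$, and let $G=H$ or $G=H^*$. Then
\begin{gather}
G(K,2)\le\sum_{i\ge0}G(K_i,1/8),\label{sc1}\\
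\sum_{i\ge0}G(K_i,\varepsilon)\le\lceil\log(8/\varepsilon)\rceil\,G(K,\varepsilon/2),\qquad0<\varepsilon\le1 .\label{sc2}
\end{gather}
\end{Lem}

\begin{proof}
Let $A\subset K$ have diameter at most $2\cdot4^{i+1}$, and let $x_0\in A$. Then $4^{-i-1}(A-x_0)/2\subset K_i$. Hence $A$ splits into at most $2^{H(K_i,1/8)}$ sets of diameter at most $2\cdot4^i$. Starting from $A=K$ and a large $i$, and descending to $i=0$, we get (\ref{sc1}) for $G=H$.

Further, $K_i^\circ\subset4^{i+1}K^\circ+B_{Y^*}$. So there is a set $\Lambda_i$ of at most $2^{H^*(K_i,1/8)}$ points such that
$$
B_{Y^*}\subset\Lambda_i+\tfrac18\,4^{i+1}K^\circ+\tfrac18B_{Y^*}.
$$
Using these inclusions successively, we obtain
$$
B_{Y^*}\subset\sum_{i<k}8^{-i}\Lambda_i+(1-2^{-k})K^\circ+8^{-k}B_{Y^*}.
$$
For large $k$ the last term lies in $2^{-k}K^\circ$. This gives (\ref{sc1}) for $G=H^*$.

Put $D=\lceil\log(8/\varepsilon)\rceil$. To prove (\ref{sc2}), it suffices to show that $\sum_{i\in P}G(K_i,\varepsilon)\le G(K,\varepsilon/2)$ for every finite set $P$ of indices that are congruent modulo $D$.

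Let $G=H$, and let $x_i$ run over an $\varepsilon$-separated subset of $K_i$. The sums $\sum_{i\in P}2^{i+1}x_i$ belong to $K$. If $i$ is the largest index at which two sums differ, then their distance exceeds
$$
2^{i+1}\varepsilon-\sum_{k\le i-D}2^{k+2}\ge\varepsilon .
$$

Let $G=H^*$, and let $\phi_i$ run over a subset of $B_{Y^*}$ which is $\varepsilon$-separated in $\|\cdot\|_{K_i}$. The sums $\sum_{i\in P}4^{-i-1}\phi_i$ belong to $B_{Y^*}$. Let $i$ be the smallest index at which two sums differ. Since $\|\cdot\|_K\ge4^{i+1}\|\cdot\|_{K_i}$, their distance exceeds
$$
\varepsilon-2\sum_{k\ge i+D}4^{i-k}\ge\varepsilon/2 .
$$
In both cases the required inequality follows.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{latt}]
Passing to an equivalent norm changes only the constant $a$. So we use the norms from Theorem \ref{renorm}. We take $\delta=1/8$ in Theorem \ref{main} and $\delta=16^{-q}/q$ in Theorem \ref{latt}. Put $(G,G')=(H,H^*)$ in the proof of (\ref{m1}), and $(G,G')=(H^*,H)$ in the proof of (\ref{m2}).

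{\bf Step 1. The finite-dimensional case.} Let $Y$ be as in (\ref{sett}) or as in Lemma \ref{lat}; now $K$ need not lie in $B_Y$. We show that for large $L$ the inequalities
\begin{equation}\label{hyp}
G(K,\eta_j/2)\le t_jn,\qquad0\le j\le J,
\end{equation}
imply $G'(K,2)\le L^4n-1$.

Put $D_j=\lceil\log(8/\eta_j)\rceil$. By (\ref{large}), $D_j\le t_j$. From (\ref{sc2}) and (\ref{hyp}) we get $\sum_iG(K_i,\eta_j)\le D_jt_jn$. Since $n\le t_J$, we have in particular $G(K_i,\eta_J)\le t_J^3$ for every $i$. Thus Proposition \ref{local} or Lemma \ref{lat} applies to each $K_i$. Summing over $i$ and using (\ref{sc1}), we obtain
$$
G'(K,2)\le5D_0L^3n+2n\sum_{j\ge1}t_j^{-1}\le L^4n-1,
$$
provided that $L_0$ is large enough.

{\bf Step 2. The general case.} Let $H(T,\varepsilon)$ be the logarithm of the maximal cardinality of an $\varepsilon$-separated subset of $T(B_X)$, and let $H^*(T,\varepsilon)=H(T^*,\varepsilon)$. By the Hahn--Banach theorem, neither quantity changes when the target space is enlarged. So in Theorem \ref{main} we may take $Y=L_1(\mu;Z)$. Note that
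\begin{equation}\label{pack}
\varepsilon>2e_k(T)\ \Longrightarrow\ H(T,\varepsilon)\le k-1\ \Longrightarrow\ e_k(T)\le\varepsilon .
\end{equation}
By homogeneity we may assume that the maximum in (\ref{m1}), respectively in (\ref{m2}), is less than $\eta_0/8$. Then $G(T,\eta_j/4)\le t_jn$ for $0\le j\le J$. It suffices to prove that $G'(T,2)\le L^4n-1$; by (\ref{pack}) this gives the theorems with $a=16/\eta_0$.

Take a finite $2$-separated set $S$ from the definition of $G'(T,2)$. Only finitely many vectors of $B_X$ are involved in the inequalities that express its separation. Let $X_0$ be their linear span. For any $\theta>0$ there is an operator $T_0:X_0\to Y_0$ with $\|T|_{X_0}-T_0\|\le\theta$, where $Y_0\subset Y$ is a finite-dimensional subspace of the following form.
\begin{itemize}
\item In Theorem \ref{main}, $Y_0$ consists of simple functions and is isometric to $l_1(\Omega;Z_0)$ with $Z_0\subset Z$.
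\item In Theorem \ref{latt}, $Y_0$ is a sublattice. It exists by order continuity and Freudenthal's theorem.
\end{itemize}
Put $K=T_0(B_{X_0})\subset Y_0$. Functionals on $Y_0$ extend to $Y$ with the same norm, and therefore $G(K,\varepsilon+2\theta)\le G(T,\varepsilon)$ for all $\varepsilon>0$. For small $\theta$ we get (\ref{hyp}) and also $\log{\rm card}\,S\le G'(K,2)$. It remains to apply Step 1.
\end{proof}

\section{Some consequences}

We say that a pair $(X,Y)$ is \emph{admissible} if at least one of the following conditions holds.
\begin{enumerate}
\item $Y$ is isomorphic to a subspace of $L_1(\mu;Z)$ with uniformly convex $Z$.
\item $X^*$ is isomorphic to such a subspace. For example, $X$ may be $C(Q)$, $L_\infty$, or a quotient of one of these spaces.
\item $X^*$ and $Y$ are Banach lattices of finite cotype.
\end{enumerate}
By Goldstine's theorem, $H(T^{**},\varepsilon)=H(T,\varepsilon)$. So, by (\ref{pack}), the entropy numbers of $T$ and $T^{**}$ differ by a factor of at most $2$. Applying Theorems \ref{main} and \ref{latt} to $T$ or to $T^*$, we see that both (\ref{m1}) and (\ref{m2}) hold for every admissible pair.

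In this section the pair $(X,Y)$ is admissible and $T:X\to Y$ is a bounded operator. By $\log^{(k)}$ we denote the $k$-fold iterated logarithm. The relations $\lesssim$ and $\asymp$ hold with constants independent of $n$.

\begin{Cor}\label{c1}
There is $C=C(X,Y)\in\N$ such that
$$
e_{Cn}(T^*)\le C\cdot4^{\log^*n}\,e_n(T),\qquad n\in\N,
$$
and, for every $k\in\N$ and all $n\ge n_0(k,X,Y)$,
$$
e_{n\lceil\log^{(k)}n\rceil}(T^*)\le C\cdot4^k\,e_n(T).
$$
The same inequalities hold with $T$ and $T^*$ interchanged. If $Y\subset L_1$ or $X=C(Q)$, then $C$ is an absolute constant.
\end{Cor}

\begin{proof}
For the first inequality take $L=L_0$; then $J\le\log^*n+1$. For the second take $L=\lceil\log^{(k+1)}n\rceil$. Then $J\le k+1$, and $L_0^4\le L^4\le\log^{(k)}n$ for large $n$.
\end{proof}

For a nonincreasing sequence $(e_n)$ we put $\|(e_n)\|_{p,s}=\|(n^{1/p-1/s}e_n)\|_{l_s}$.

\begin{Cor}\label{c2}
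Let $0<p<\infty$ and $0<s\le\infty$. There is $C=C(p,s,X,Y)$ such that
$$
C^{-1}\|(e_n(T))\|_{p,s}\le\|(e_n(T^*))\|_{p,s}\le C\|(e_n(T))\|_{p,s}.
$$
\end{Cor}

\begin{proof}
For nonincreasing sequences and $t\in\N$ we have
$$
\|(e_{tn})\|_{p,s}\le C_{p,s}\,t^{-1/p}\|(e_n)\|_{p,s},\qquad\|(e_n)\|_{p,s}\le C_{p,s,t}\big(e_1+\|(e_{tn})\|_{p,s}\big).
$$
Also $e_1(T)=\|T\|=e_1(T^*)$. We apply (\ref{m1}) and (\ref{m2}) with $L=L_0$ and bound the maximum over $j$ by the $l_s$-norm in $j$. It remains to note that the sequence $(4^jt_j^{-1/p})_j$ belongs to $l_s$.
\end{proof}

We call a nonincreasing positive sequence $\varphi$ \emph{regular} if, for some $0<\alpha\le\beta$ and $c_1,c_2>0$,
$$
c_1k^{-\beta}\varphi(n)\le\varphi(kn)\le c_2k^{-\alpha}\varphi(n),\qquad k,n\in\N .
$$
Every sequence of the form $n^{-\alpha}(\log(n+1))^\gamma$ with $\alpha>0$ is equivalent to a regular one.

\begin{Cor}\label{c3}
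Let $\varphi$ be regular, or let $\varphi(n)=(\log(n+1))^{-\gamma}$ with $\gamma>0$. Then $e_n(T)\lesssim\varphi(n)$ if and only if $e_n(T^*)\lesssim\varphi(n)$, and $e_n(T)\asymp\varphi(n)$ if and only if $e_n(T^*)\asymp\varphi(n)$.
\end{Cor}

\begin{proof}
In the logarithmic case we use Corollary \ref{c1} with $k=1$ and the relation $\varphi(n^2)\asymp\varphi(n)$.

Let $\varphi$ be regular. The first assertion follows from (\ref{m1}) and (\ref{m2}) with $L=L_0$, because $\sup_j4^jt_j^{-\alpha}<\infty$.

Now let $e_n(T)\asymp\varphi(n)$. Then $e_n(T^*)\lesssim\varphi(n)$. For large $L$ we have $\sup_{j\ge1}4^jt_j^{-\alpha}=4\cdot2^{-\alpha L}$. So (\ref{m2}) gives
$$
L^{-4\beta}\varphi(n)\le C\max\big\{e_{Ln}(T^*),\ 2^{-\alpha L}\varphi(n)\big\},
$$
where $C$ depends neither on $n$ nor on $L$. Fix $L$ such that $C\,2^{-\alpha L}<L^{-4\beta}$. Then $e_n(T^*)\ge e_{Ln}(T^*)\gtrsim\varphi(n)$. The converse is proved in the same way from (\ref{m1}).
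\end{proof}

\section{Entropy numbers of embeddings of Sobolev classes}

Corollary \ref{c3} applies to every embedding into a weighted space $L_1$, whatever the domain and the weights are. We give one example, for classes of mixed smoothness on the torus $\mathbb T^d$.

Let $r>0$ and $\nu\in\R^d$. Denote by $I^r_\nu$ the operator of convolution with the integrable kernel
$$
\prod_{i=1}^d\Big(1+2\sum_{k=1}^\infty k^{-r}\cos(kx_i-\nu_i\pi/2)\Big).
$$
The image of the unit ball of $L_p$ under $I^r_\nu$ is the Sobolev class ${\bf W}^r_{p,\nu}$. The adjoint of $I^r_\nu:L_1\to L_1$ is $I^r_{-\nu}:L_\infty\to L_\infty$. Hence Corollary \ref{c3} gives the following result.

\begin{Trm}\label{sob}
Let $r>0$, $d\in\N$, and let $\varphi$ be regular. Then
$$
e_n(I^r_\nu:L_1\to L_1)\asymp\varphi(n)\quad\Longleftrightarrow\quad e_n(I^r_{-\nu}:L_\infty\to L_\infty)\asymp\varphi(n).
$$
The same is true with $\lesssim$ in place of $\asymp$.
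\end{Trm}

For $r>1/2$ and $d\ge2$ both orders are known to be $n^{-r}(\log n)^{(d-1)r+1/2}$. For $d\ge3$, Malykhin and Temlyakov \cite{mt} derived this from the theorem of Bilyk, Neumayer and Ullrich \cite{bnu} by two separate interpolation arguments. Theorem \ref{sob} shows that the two problems are equivalent for every $r>0$, including the case of small smoothness $r\le1/2$.

\section{Entropy numbers of two-weighted summation operators on a tree}

Let ${\cal T}$ be a rooted tree with at most countably many vertices and with its natural order. Let $u$, $w$ be arbitrary nonnegative weights on its vertex set. We consider summation over ancestors and summation over descendants:
$$
Sf(\xi)=w(\xi)\sum_{\xi'\le\xi}u(\xi')f(\xi'),\qquad S'f(\xi)=u(\xi)\sum_{\xi'\ge\xi}w(\xi')f(\xi').
$$
The first operator is the one studied in \cite{vas1,vas2}, and the second is the one studied in \cite{lif,ll1,ll2}.

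\begin{Trm}\label{tree}
Let $1\le p,q\le\infty$, $(p,q)\ne(1,\infty)$, and let $S:l_p({\cal T})\to l_q({\cal T})$ be bounded. Then Corollaries {\rm\ref{c1}--\ref{c3}} hold with $T$ replaced by this operator and $T^*$ replaced by $S':l_{q'}({\cal T})\to l_{p'}({\cal T})$. The constants in Corollaries {\rm\ref{c1}} and {\rm\ref{c2}} do not depend on the tree or on the weights.
\end{Trm}

\begin{proof}
The kernels of $S$ and $S'$ are nonnegative and transposed to each other, so $S'$ is bounded. Let $q<\infty$. Then $l_q$ is either an $L_1$-space or uniformly convex, and Theorem \ref{main} applies to $S$. The operator $S^*$ is the composition of $S'$ with the isometric embedding $l_{p'}\subset(l_p)^*$. By (\ref{pack}), this embedding changes entropy numbers by a factor of at most $2$. If $q=\infty$, then $p'<\infty$, and we interchange the roles of $S$ and $S'$.
\end{proof}

If $p$ or $q$ lies in $(1,\infty)$, Theorem \ref{tree} also follows from \cite{amst}. The new cases are $(p,q)=(1,1)$, $(\infty,\infty)$ and $(\infty,1)$.

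\renewcommand{\refname}{\footnotesize REFERENCES}
\end{document}
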